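# A short proof of the classification of free multiplicities on the $A_3$ arrangement

Claude

*Autonomous unpublished manuscript*

**Abstract.** DiPasquale, Francisco, Mermin and Schweig proved that a multiplicity on the braid arrangement $A_3$ is free if and only if it has a free vertex or is a free Abe–Nuida–Numata multiplicity. We give a short elementary proof. Expanding the Saito determinant along one column gives a single inequality, and the classification follows from it by arithmetic. We also decide which Abe–Nuida–Numata multiplicities are free by writing down bases. The only results used without proof are Saito's criterion and Hilbert's syzygy theorem in two variables.

## 1. Introduction

Let $\mathbb K$ be a field of characteristic zero, let $S=\mathbb K[x_1,x_2,x_3]$, and put $x_0=0$. A *multiplicity* on $A_3$ assigns a positive integer $m_{ij}=m_{ji}$ to each edge of the complete graph on $\{0,1,2,3\}$. It is *free* if

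$$D(m)=\{\theta\in\operatorname{Der}_{\mathbb K}S:\ (x_i-x_j)^{m_{ij}}\text{ divides }\theta(x_i-x_j)\text{ for all }i\ne j\}$$

is a free $S$-module. Treating $x_0$ as a fourth variable gives the same notion of freeness, so freeness does not depend on the labelling of the vertices.

A vertex $i$ is a *free vertex* if $m_{jk}\ge m_{ij}+m_{ik}-1$ for all distinct $j,k\ne i$. An *ANN multiplicity* is one of the form $m_{ij}=n_i+n_j+\varepsilon_{ij}$ with $n_i\in\mathbb Z_{\ge0}$ and $\varepsilon_{ij}\in\{-1,0,1\}$.

**Theorem 1** (DiPasquale–Francisco–Mermin–Schweig [DFMS, Theorem 1.1]). *A multiplicity on $A_3$ is free if and only if it has a free vertex or is a free ANN multiplicity.*

We prove a more explicit statement. The three *opposite sums* of $m$ are
$$m_{01}+m_{23},\qquad m_{02}+m_{13},\qquad m_{03}+m_{12}.$$
Let $\delta$ be the largest of them minus the smallest. Call a triangle $ijk$ *odd* or *even* according to the parity of its weight $m_{ij}+m_{ik}+m_{jk}$.

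**Theorem 2.** *If $m$ has a free vertex, then $m$ is free. If $m$ has no free vertex, the following are equivalent.*

**(i)** *$m$ is free.*

**(ii)** *Either $\delta\le1$, or $\delta=2$ and some triangle is odd.*

**(iii)** *After relabelling the vertices, $m_{ij}=n_i+n_j+\varepsilon_{ij}$ with integers $n_i\ge1$, where either*

- **(A)** *$\varepsilon_{01},\varepsilon_{23}\in\{-1,0,1\}$ and all other $\varepsilon_{ij}$ are $0$, or*
- **(B)** *$\varepsilon_{01}=\varepsilon_{12}=\varepsilon_{23}=-1$ and all other $\varepsilon_{ij}$ are $0$.*

Theorem 1 follows at once from the first sentence of Theorem 2 and the implication (i)⇒(iii). These are proved in §§3–5. Section 6 proves (iii)⇒(i), so that freeness is decided for every multiplicity without appeal to any earlier classification.

### Previous work

Abe, Terao and Wakefield proved that a free vertex implies freeness [ATW2, Corollary 5.12]. Abe, Nuida and Numata studied the freeness of ANN multiplicities in terms of signed-eliminable graphs [ANN]. Both papers use addition–deletion theorems for multiarrangements.

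The proof in [DFMS] that there are no other free multiplicities has three parts.

1. Freeness is translated into local generation of a syzygy module. This uses a chain complex from spline theory and a freeness criterion that rests on a spectral sequence.
2. In the *balanced cone*, where $m_{ij}\le m_{ik}+m_{jk}+1$ for all $i,j,k$, Hilbert functions are estimated using the known rank-two resolutions. A discriminant is then evaluated by computer algebra, and a case analysis follows.
3. Outside this cone, a separate argument analyses the supports of local expressions for a Koszul syzygy.

DiPasquale [D] later shortened part 2 and extended it to all braid arrangements. He used Wakamiko's rank-two exponents [W] and the local–global formula for mixed products [ATW1]. His theorem concerns the balanced cone only. The simplest complete proof I know of in the literature is thus [D] combined with parts 1 and 3.

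### What is new

The contribution of this paper is the proof. Condition (ii) itself is a restatement, for $A_3$, of the inequality in [D, Theorem 1.1].

One inequality, Proposition 4 below, replaces the obstructions in all three parts above. It holds inside and outside the balanced cone, and its proof uses only a cofactor expansion and a short lemma on polynomials. We need no spline complexes, Hilbert functions, mixed products, rank-two exponents, addition–deletion theorems, tables of signed graphs or computer calculations. The bases in §6 adapt the integral formulas of Feigin, Wang and Yoshinaga [FWY].

## 2. Preliminaries

Write $x,y,z$ for $x_1,x_2,x_3$, and name the multiplicities as in [DFMS]:

| edge | $01$ | $02$ | $03$ | $12$ | $13$ | $23$ |
|---|---|---|---|---|---|---|
| linear form | $x$ | $y$ | $z$ | $x-y$ | $x-z$ | $y-z$ |
| multiplicity | $a$ | $b$ | $c$ | $d$ | $e$ | $f$ |

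The opposite sums are $a+f$, $b+e$ and $c+d$. Put
$$Q=x^ay^bz^c(x-y)^d(x-z)^e(y-z)^f,\qquad |m|=\deg Q.$$
A derivation is homogeneous of degree $s$ if it sends linear forms to forms of degree $s$. If $D(m)$ is free, it has a homogeneous basis of three elements.

**Saito's criterion** ([S], [Z, Theorem 8]). *Homogeneous elements $\theta_1,\theta_2,\theta_3\in D(m)$ form a basis if and only if $\det(\theta_k(x_i))$ is a nonzero constant multiple of $Q$. Equivalently, they are linearly independent over $S$ and their degrees sum to $|m|$.*

**Symmetry.** Relabelling the vertices permutes the opposite sums arbitrarily. The Klein four-group $V$ fixes each opposite sum, and it is transitive on vertices and on triangles. Its nontrivial elements act by
$$(b\leftrightarrow e,\ c\leftrightarrow d),\qquad (a\leftrightarrow f,\ c\leftrightarrow d),\qquad (a\leftrightarrow f,\ b\leftrightarrow e).$$

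**Parity.** Modulo 2, the total weight of two triangles equals the total of the two opposite sums that do not involve their common edge. Hence:

> **(P)** The four triangles have the same parity if and only if the three opposite sums have the same parity.

The next lemma is the injectivity half of the strong Lefschetz property of monomial complete intersections, due to Stanley [St]. The idea of proving it by differentiation is due to Reid, Roberts and Roitman [RRR].

**Lemma 3.** *In $\mathbb K[y_1,\dots,y_r]$, let $\ell=y_1+\dots+y_r$ and $I=(y_1^{k_1},\dots,y_r^{k_r})$, where $k_i\ge0$. Let $p$ be a form of degree $s$, and let $k\ge0$. If*
$$\ell^kp\in I\qquad\text{and}\qquad 2s+k\le\sum_i(k_i-1),$$
*then $p\in I$.*

*Proof.* We use induction on $s$. We may assume that all $k_i\ge1$, since otherwise $I$ is the unit ideal.

Let $s=0$. Some monomial of degree $k$ lies outside $I$, and it occurs in $\ell^k$ with nonzero coefficient. Hence $p=0$.

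Let $s>0$, and put $I_i=I+(y_i^{k_i-1})$. Differentiating $\ell^kp\in I$ with respect to $y_i$ and multiplying by $\ell$ gives $\ell^{k+1}\partial_ip\in I_i$. Both sides of the numerical hypothesis have dropped by one, so $\partial_ip\in I_i$ by induction. Euler's formula now gives $sp=\sum_i y_i\,\partial_ip\in I$. ∎

## 3. The obstruction: (i) implies (ii)

Throughout this section, $m$ is free and has no free vertex. Label the vertices so that
$$a+f\le b+e\le c+d. \tag{1}$$
These assumptions are invariant under $V$, so we may apply $V$ to anything we deduce from them.

We start with an observation from [DFMS, §5]. If $f\ge b+c-1$, then (1) gives $e\ge a+c-1$ and $d\ge a+b-1$, so that $0$ is a free vertex. Excluding this and applying $V$, we obtain
$$f\le b+c-2,\qquad f\le d+e-2,\qquad a\le b+d-2,\qquad a\le c+e-2. \tag{2}$$
In particular, the integers
$$h=\min\left(e,\left\lfloor\frac{c+e-a}{2}\right\rfloor\right),\qquad h'=\min\left(b,\left\lfloor\frac{b+c-f}{2}\right\rfloor\right)$$
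are positive.

**Proposition 4.** $\quad 2h+2h'\le b+c+e-d+1.$

*Proof.* A bar denotes the result of setting $z=0$.

*Step 1. For every $\theta\in D(m)$,*
$$x^{a+h}\ \text{ divides }\ \overline{\theta(x)},\qquad y^{f+h'}\ \text{ divides }\ \overline{\theta(y)}. \tag{3}$$

Write $\theta(x)=x^a\sum_{i,s}y^ip_{is}$, where $p_{is}\in\mathbb K[x,z]$ is a form of degree $s$. Since $\theta(x)=\theta(x-z)+\theta(z)$, each $x^ap_{is}$ lies in the ideal $((x-z)^e,z^c)$ of $\mathbb K[x,z]$.

Suppose $s<h$. Then $2s+a\le c+e-2$, so $p_{is}$ lies in this ideal by Lemma 3, applied to the variables $x-z$ and $z$. Since also $s<e$, it is divisible by $z$. This proves the first statement.

The same argument, applied to $\theta(y-z)=\theta(y)-\theta(z)$, shows that $y^{f+h'}$ divides $\overline{\theta(y-z)}=\overline{\theta(y)}$.

*Step 2. There is a form $p\in S$ such that*
$$\bar p=x^{e-h}y^{b-h'}\qquad\text{and}\qquad z^{c-1}p\in J:=\big((z-x)^e,\ (x-y)^d,\ y^b\big). \tag{4}$$

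Choose a homogeneous basis $\theta_1,\theta_2,\theta_3$ of $D(m)$ such that the matrix with rows $(\theta_k(x),\theta_k(y),\theta_k(z))$ has determinant $Q$. Let $C_k$ be the cofactor of $\theta_k(z)$. Then
$$\sum_kC_k\,\theta_k(x)=\sum_kC_k\,\theta_k(y)=0,\qquad \sum_kC_k\,\frac{\theta_k(z)}{z^c}=\frac{Q}{z^c}. \tag{5}$$

Up to sign, $C_k$ is a $2\times2$ minor of the first two columns, and the difference of these columns is divisible by $(x-y)^d$. Together with (3), this shows that $\overline{C_k}$ is divisible by
$$G=x^{a+h}\,y^{f+h'}(x-y)^d.$$
So
$$\eta=\sum_k\big(\overline{C_k}/G\big)\,\theta_k$$
is a homogeneous element of $D(m)$. Write $\eta(z)=z^cp$. Setting $z=0$ in (5) and dividing by $G$ gives
$$\overline{\eta(x)}=\overline{\eta(y)}=0,\qquad \bar p=\frac{x^{a+e}y^{b+f}(x-y)^d}{G}=x^{e-h}y^{b-h'}.$$

Thus $z$ divides $\eta(x)$, $\eta(y)$ and $\eta(z)$. In the identity
$$z^cp=\eta(z-x)+\eta(x-y)+\eta(y),$$
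the three terms on the right are therefore divisible by $z(z-x)^e$, $z(x-y)^d$ and $zy^b$, respectively. Dividing by $z$ proves (4).

*Step 3.* Suppose the proposition fails. Then $s=\deg p=b+e-h-h'$ satisfies
$$2s+(c-1)\le b+d+e-3. \tag{6}$$
Apply Lemma 3 to the variables $z-x$, $x-y$, $y$, whose sum is $z$. It gives $p\in J$.

Since $b+e\le c+d$, inequality (6) also gives $s<d$. The generator $(x-y)^d$ therefore cannot contribute to $p$, and $p\in((z-x)^e,y^b)$. Setting $z=0$ yields
$$x^{e-h}y^{b-h'}\in(x^e,y^b).$$
This is false, because $h,h'\ge1$. ∎

**Proof of (i)⇒(ii).** By (1), $\delta=c+d-a-f$. Call an edge $ij$ *short* if $m_{ij}\le m_{ik}+m_{jk}+1$ for both other vertices $k$. Let $q_{ij}\le2$ be the number of odd triangles containing $ij$.

If $03$ is short, then $h$ and $h'$ equal the floors in their definitions, so
$$2h+2h'=(c+e-a)+(b+c-f)-q_{03}.$$
Proposition 4 and the symmetry $V$ then give
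$$\delta\le1+q_{03}\ \text{ if $03$ is short},\qquad \delta\le1+q_{12}\ \text{ if $12$ is short}. \tag{7}$$

*At least one of $03$ and $12$ is short.* Suppose neither is. Using $V$, we may assume that $c\le d$ and $c>a+e+1$. Then $h=e$, and Proposition 4 reads
$$2h'\le b+c-d-e+1.$$
The right side is at most $b$. So $h'\neq b$, and hence $2h'\ge b+c-f-1$. Comparing the two bounds gives $d+e\le f+2$. Adding $a+f\le b+e$ gives $a+d\le b+2$. Thus $d\le f+1$ and $d\le b+1$, so $12$ is short, a contradiction.

*Both are short.* By (7) we now know that $\delta\le3$. Using (2), we get
$$c=a+f+\delta-d\le a+e+1.$$
This inequality and its images under $V$ say that $03$ and $12$ are short.

Hence $\delta\le1+\min(q_{03},q_{12})$. If $\delta=3$, then all four triangles are odd, which contradicts (P). So $\delta\le2$, and if $\delta=2$ then some triangle is odd. ∎

## 4. Normal forms: (ii) implies (iii)

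Assume that $m$ satisfies (ii) and has no free vertex. We first find a labelling and an $\varepsilon$ of type (A) or (B) such that, for $m'=m-\varepsilon$, all three opposite sums equal the same integer $N$ and the triangle $012$ is even.

*Case 1: two opposite sums are equal.* Label the vertices so that $b+e=c+d=N$ and $a+f=N+\sigma$, where $|\sigma|\le2$. We need $\varepsilon_{01},\varepsilon_{23}\in\{-1,0,1\}$ with
$$\varepsilon_{01}+\varepsilon_{23}=\sigma,\qquad \varepsilon_{01}\equiv a+b+d\pmod 2.$$
If $|\sigma|\le1$, the first equation has solutions with $\varepsilon_{01}$ of either parity. If $|\sigma|=2$, then all triangles are odd by (ii) and (P), and we take $\varepsilon_{01}=\varepsilon_{23}=\sigma/2$.

*Case 2: the opposite sums are distinct.* Label the vertices so that $a+f=N-2$, $c+d=N-1$ and $b+e=N$. By (P) some triangle is even, and using $V$ we may assume it is $012$. Take $\varepsilon$ of type (B).

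In both cases, since $012$ is even for $m'$, there are integers $n_0,n_1,n_2$ with $m'_{ij}=n_i+n_j$ on this triangle. Put $n_3=N-n_0-n_1-n_2$. For $\{i,j,k\}=\{0,1,2\}$ we get $m'_{i3}=N-m'_{jk}=n_i+n_3$. So $m_{ij}=n_i+n_j+\varepsilon_{ij}$ on every edge.

It remains to show that $n_i\ge1$. In type (A) each triangle has at most one edge with $\varepsilon\neq0$, and in type (B) all $\varepsilon_{ij}\le0$. In either type,
$$m_{ij}+m_{ik}-m_{jk}=2n_i+\varepsilon_{ij}+\varepsilon_{ik}-\varepsilon_{jk}\le2n_i+1$$
for all distinct $i,j,k$. If $n_i\le0$, then $i$ would be a free vertex. ∎

## 5. A free vertex implies freeness

This is [ATW2, Corollary 5.12]. We give a direct proof. Let $0$ be a free vertex, and put
$$M=\{(g_{12},g_{13},g_{23})\in S^3:\ (x_i-x_j)^{m_{ij}}\mid g_{ij},\quad g_{12}-g_{13}+g_{23}=0\}.$$
This is the syzygy module of three forms in $\mathbb K[x-y,x-z]$, with scalars extended to $S$. It is free by Hilbert's syzygy theorem.

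The map $D(m)\to M$ given by $g_{ij}=\theta(x_i-x_j)$ has the free kernel $S\cdot x^ay^bz^c(\partial_x+\partial_y+\partial_z)$. It therefore suffices to show that this map is surjective.

Given $g\in M$, choose $u_1,u_2,u_3\in S$ with $g_{ij}=u_i-u_j$. Since $m_{ij}\ge m_{0i}+m_{0j}-1$, the binomial theorem gives
$$u_i-u_j\in\big(x_i^{m_{0i}},\,x_j^{m_{0j}}\big).$$
So each monomial $\mu$ has the same coefficient in all those $u_i$ for which $x_i^{m_{0i}}\nmid\mu$. Let $u_0$ be the polynomial in which $\mu$ has this coefficient, or coefficient $0$ if there is no such $i$. Then $x_i^{m_{0i}}$ divides $u_i-u_0$ for $i=1,2,3$. Hence $\theta(x_i)=u_i-u_0$ defines a preimage of $g$ in $D(m)$. ∎

**This completes the proof of Theorem 1.**

## 6. Explicit bases: (iii) implies (i)

We use integrals of the kind in [FWY, §2], where bases are given for the multiplicities $n_i+n_j+1$. For $P\in S[t]$, define a derivation $\langle P\rangle$ by $\langle P\rangle(x_i)=\int_0^{x_i}P\,dt$, with formal integration. Then
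$$\langle P\rangle(x_i-x_j)=\int_{x_j}^{x_i}P\,dt.$$
If $(t-x_i)^r(t-x_j)^s$ divides $P$, the substitution $t=x_j+(x_i-x_j)\tau$ shows that $(x_i-x_j)^{r+s+1}$ divides this integral.

Let $m$ be as in (iii). Put $N=\sum_i n_i$ and $F=\prod_{i=0}^3(t-x_i)^{n_i}$. For $k\ne l$, define
$$\xi_k=\left\langle\frac{F}{t-x_k}\right\rangle,\qquad \xi_{kl}=\left\langle\frac{F}{(t-x_k)(t-x_l)}\right\rangle=\frac{\xi_k-\xi_l}{x_k-x_l}.$$
These are homogeneous of degrees $N$ and $N-1$. For $T=\{k\}$ or $T=\{k,l\}$,
$$(x_i-x_j)^{\,n_i+n_j+1-|T\cap\{i,j\}|}\quad\text{divides}\quad\xi_T(x_i-x_j). \tag{8}$$
Since $F$ vanishes at every $x_i$, we also have
$$\sum_{k=0}^3n_k\xi_k=\langle\partial F/\partial t\rangle=0. \tag{9}$$

*The derivations $\xi_1,\xi_2,\xi_3$ are linearly independent.* Suppose that $\langle P\rangle=0$, where $P=\sum_{k=1}^3\lambda_kF/(t-x_k)$ and $\lambda_k\in S$. The primitive of $P$ that vanishes at $t=x_0$ then vanishes at every $x_i$. From the zeros of $P$, its order of vanishing is at least $n_0+1$ at $x_0$ and at least $n_i$ at each other $x_i$. Its degree in $t$ is at most $N$, so it is zero. Hence $P=0$, and all $\lambda_k$ vanish.

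Now consider the following triples.

**Type (A).**
$$(x_0-x_1)^{1+\varepsilon_{01}}\xi_{01},\qquad (x_2-x_3)^{1+\varepsilon_{23}}\xi_{23},\qquad n_0\xi_0+n_1\xi_1=-n_2\xi_2-n_3\xi_3.$$
The degrees are $N+\varepsilon_{01}$, $N+\varepsilon_{23}$ and $N$.

**Type (B).**
$$\xi_{01},\qquad\xi_{12},\qquad\xi_{23}.$$
All three degrees are $N-1$.

Each triple lies in $D(m)$ by (8). For the last element in type (A), use the left expression on the edge $23$ and the right expression on the edge $01$.

By (9) and the positivity of the $n_i$, the span of each triple over the fraction field of $S$ contains every $\xi_k$. So each triple is linearly independent. Its degrees sum to $3N+\sum_{i<j}\varepsilon_{ij}=|m|$, so it is a basis by Saito's criterion. This completes the proof of Theorem 2. ∎

## 7. Two remarks

**Signed graphs.** The signed graphs $\varepsilon$ in (iii) are signed-eliminable in the sense of [ANN]. In the order $0,1,2,3$, no vertex has two earlier neighbours and no two adjacent edges have opposite signs, so both defining conditions hold vacuously. Since all $n_i\ge1$, every free multiplicity without a free vertex belongs to the free family described in [ANN, Theorem 0.3].

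**Positivity.** We take multiplicities to be positive, as in [DFMS, §3], and Theorem 1 requires this. Weight $5$ on the edges $01,12,23$ and weight $0$ elsewhere gives a Boolean multiarrangement, which is free. It has no free vertex and has $\delta=10$, whereas every ANN multiplicity has $\delta\le4$.

## References

[ANN] T. Abe, K. Nuida and Y. Numata, *Signed-eliminable graphs and free multiplicities on the braid arrangement*, J. Lond. Math. Soc. (2) 80 (2009), 121–134.

[ATW1] T. Abe, H. Terao and M. Wakefield, *The characteristic polynomial of a multiarrangement*, Adv. Math. 215 (2007), 825–838.

[ATW2] T. Abe, H. Terao and M. Wakefield, *The Euler multiplicity and addition-deletion theorems for multiarrangements*, J. Lond. Math. Soc. (2) 77 (2008), 335–348.

[D] M. DiPasquale, *Inequalities for free multi-braid arrangements*, Proc. Japan Acad. Ser. A Math. Sci. 94 (2018), 36–41; arXiv:1705.02409.

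[DFMS] M. DiPasquale, C. A. Francisco, J. Mermin and J. Schweig, *Free and non-free multiplicities on the $A_3$ arrangement*, arXiv:1609.00337.

[FWY] M. Feigin, Z. Wang and M. Yoshinaga, *Integral expressions for derivations of multiarrangements*, arXiv:2309.01287.

[RRR] L. Reid, L. G. Roberts and M. Roitman, *On complete intersections and their Hilbert functions*, Canad. Math. Bull. 34 (1991), 525–535.

[S] K. Saito, *Theory of logarithmic differential forms and logarithmic vector fields*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265–291.

[St] R. P. Stanley, *Weyl groups, the hard Lefschetz theorem, and the Sperner property*, SIAM J. Algebraic Discrete Methods 1 (1980), 168–184.

[W] A. Wakamiko, *On the exponents of 2-multiarrangements*, Tokyo J. Math. 30 (2007), 99–116.

[Z] G. M. Ziegler, *Multiarrangements of hyperplanes and their freeness*, in Singularities (Iowa City, IA, 1986), Contemp. Math. 90, Amer. Math. Soc., 1989, 345–359.
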